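\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath, esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[Green's function for elliptic systems: a short proof]{Green's function for elliptic systems:\\ a short proof of existence and of the averaged bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conlon, Giunti and Otto that an elliptic system $-\nabla\cdot a\nabla$ with measurable coefficients has a Green function for almost every pole, with optimal bounds after integration in both variables. The domain is any open subset of $\R^d$, contained in a strip if $d=2$. Away from the diagonal we write the Green function as an absolutely convergent series of products of $a$-harmonic functions. The convergence comes from one hole-filling estimate, and no regularisation of the operator is needed. In the plane, two of the original bounds require a logarithmic factor at small scales, which we obtain in sharp form.
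\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Green function $G$ of the operator $-\nabla\cdot a\nabla$, acting on $\R^m$-valued functions with zero Dirichlet data on an open set $D\subset\R^d$, $d\ge2$. The tensor field $a$ is symmetric, bounded and coercive, and has no regularity beyond measurability. If $d=2$, the set $D$ is assumed to lie in a strip. Conlon, Giunti and Otto \cite[Theorem 1]{CGO} proved that $G(\cdot,y)$ exists for almost every $y$, and that $G$, its gradients and its mixed derivatives scale as they do for the Laplacian once they are integrated in both variables. This is the deterministic input for their extension to systems of the annealed bounds of Delmotte and Deuschel. Our purpose is to give a simpler proof of it.

For scalar equations, existence and pointwise bounds go back to Littman, Stampacchia and Weinberger \cite{LSW} and to Gr\"uter and Widman \cite{GW}. They rest on the De Giorgi--Nash--Moser theory, which fails for systems \cite{DeG}. Green matrices were constructed for continuous coefficients by Fuchs \cite{F} and by Dolzmann and M\"uller \cite{DM}, under an interior H\"older estimate by Hofmann and Kim \cite{HK}, and for strongly elliptic systems in planar domains by Dong and Kim \cite{DK}. Without regularity assumptions, Barton \cite{B} obtained the fundamental solution in the whole space by passing to an auxiliary operator of order larger than $d$. The proof in \cite{CGO} also raises the order. It adds a small hyper-elliptic term, proves interior and exterior compactness lemmas for the perturbed operator in the spirit of \cite{BGO}, using higher-order Caccioppoli estimates and weighted interpolation inequalities, and then passes to a weak limit. Giunti and Otto \cite{GO} later deduced from this result that, in $\R^d$ with $d>2$, the exceptional poles form a set of zero $p$-capacity for some $p>2$.

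Here we work with the second-order operator alone. Given a cube $Q$, we choose an orthonormal family $\{h_k\}$ in the space of finite-energy functions that are $a$-harmonic in $3Q\cap D$, and set
\begin{equation}\label{series0}
G(x,y)=\sum_k h_k(x)\otimes h_k(y)\qquad\text{for } x\notin 3Q,\ y\in Q.
\end{equation}
If the $h_k$ are chosen to have zero average on finer and finer grids, then hole-filling shows that their energy in $Q$ decays faster than any power of $k$. The series therefore converges absolutely, and the off-diagonal bounds follow from the triangle inequality. The energy estimate then shows that the solution operator carries no mass on the diagonal. The argument is the same in all dimensions, and the same near the boundary as in the interior.

The ingredients have a history. Orthonormal expansions of this kind are classical \cite{BS}. That finitely many local averages control a harmonic function, by Caccioppoli's and Poincar\'e's inequalities, is the idea of Colding and Minicozzi \cite{CM}. The closest earlier work is that of Bebendorf and Hackbusch \cite{BH}, who iterated these two inequalities to approximate a given scalar Green function by short sums of products. Their method was developed further in \cite{Bo,BL,Ma}, also for systems and at the level of solution operators. The layer-by-layer form of the iteration that we use is Widman's hole-filling \cite{W}, applied to functions with vanishing local averages as by M\aa lqvist and Peterseim \cite{MP}. What we add is the observation that this decay is enough to \emph{construct} $G$ and to prove the bounds of \cite{CGO}. The dyadic summation towards the diagonal is the same as in \cite{CGO}.

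Finally, the case $d=2$ calls for a correction. Two of the five bounds in \cite[Theorem 1(b)]{CGO}, read literally, fail on balls much smaller than the width of the strip. We prove them with the sharp logarithmic factor, see Remark \ref{R2}. The $L^q$-bound for the gradient does hold on such balls without a logarithm. This takes one further lemma, which is used for nothing else.

\section{Notation and setting}\label{Not}

We fix $d\ge2$, $m\ge1$ and $\lambda\in(0,1)$. Test functions and solutions take values in $\R^m$. Integrals without a domain are over $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Cubes are open, with sides parallel to the axes, and $KQ$ is the cube concentric with $Q$ and $K$ times as large. As in \cite{GO}, the constant in $\lesssim$ may depend on $d$, $m$, $\lambda$ and on the exponents in the estimate. It never depends on $a$ or $D$.

\medskip

{\bf Coefficient field.} A coefficient field is a measurable map $a$ from $\R^d$ to the symmetric endomorphisms of $\R^{m\times d}$ such that $|a(x)M|\le|M|$ for all $x$ and $M$, and
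\begin{equation}\label{KC}
B(\zeta,\zeta)\ge\lambda\|\nabla\zeta\|^2\quad\text{for all }\zeta\in C_0^\infty(\R^d),\qquad\text{where } B(u,v):=\int\nabla v\cdot a\nabla u.
\end{equation}
Pointwise ellipticity is not assumed. By density, \eqref{KC} holds whenever $\nabla\zeta\in L^2(\R^d)$.

\medskip

{\bf Energy space.} Let $D\subset\R^d$ be open, and contained in a strip of width $w$ if $d=2$. We put
\[
\ell(r):=1\quad\text{if } d>2,\qquad \ell(r):=\log\Bigl(e+\frac wr\Bigr)\quad\text{if } d=2.
\]
Let $V$ be the completion of $C_0^\infty(D)$ in the norm $\|\nabla\cdot\|$, with scalar product $B$. Its elements are extended by zero. Thus $V\subset L^{2d/(d-2)}(\R^d)$ if $d>2$, and $V=H^1_0(D)$ if $d=2$. For a cube $Q$ of side $r$ and a finite exponent $1\le p\le\frac{2d}{d-2}$, every $v\in V$ satisfies
\begin{align}
\Bigl(\fint_Q\Bigl|v-\fint_Qv\Bigr|^p\Bigr)^{\frac1p}&\lesssim r^{1-\frac d2}\,\|\nabla v\|_{L^2(Q)},\label{P}\\
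\Bigl(\fint_Q|v|^p\Bigr)^{\frac1p}&\lesssim r^{1-\frac d2}\,\ell(r)^{\frac12}\,\|\nabla v\|.\label{S}
\end{align}
The first is the Poincar\'e--Sobolev inequality. The second follows from Sobolev's and H\"older's inequalities if $d>2$. For $d=2$ we recall its proof in the Appendix.

For $f\in L^2(\R^d)$ with bounded support, Riesz's theorem gives a unique $Tf\in V$ with $B(Tf,v)=\int f\cdot v$ for all $v\in V$. If $f$ vanishes outside $Q$, then testing with $Tf$ and using \eqref{S} yields
\begin{equation}\label{energy}
\|\nabla Tf\|\lesssim r\,\ell(r)^{\frac12}\|f\|,\qquad \|Tf\|_{L^2(3Q)}\lesssim r^2\ell(r)\|f\|.
\end{equation}

\medskip

{\bf Generalised Green's function.} We call $G\in W^{1,1}_{loc}(\R^d\times\R^d;\R^{m\times m})$ a \emph{Green function} if, for almost every $y$ and every $\xi\in\R^m$,
\begin{equation}\label{G}
\int\nabla\zeta(x)\cdot a(x)\nabla_x\bigl(G(x,y)\xi\bigr)\,dx=\zeta(y)\cdot\xi\qquad\text{for all }\zeta\in C_0^\infty(D),
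\end{equation}
and, for every $r>0$, the function $G(\cdot,y)\xi$ agrees on $\{|x-y|>r\}$ with an element of $V$. In particular $G(\cdot,y)$ vanishes almost everywhere outside $D$, and it decays at infinity in the sense of $L^{2d/(d-2)}$ if $d>2$. These are the boundary conditions of \cite{CGO}. The definition given there also includes two integrability conditions, which are contained in \eqref{T1} and \eqref{T2} below. The mixed derivative $\nabla_x\nabla_yG$ is always taken in the open set $\{x\ne y\}$.

\section{Main result and remarks}

\begin{theorem}\label{Teo}
Let $d\ge2$ and let $D\subset\R^d$ be open, and contained in a strip of width $w$ if $d=2$. For every coefficient field $a$ there exists a Green function $G$. It is the integral kernel of $T$, and $G(x,y)=G(y,x)^t$. For all $z\in\R^d$, $R>0$ and $\alpha>d-2$,
\begin{align}
\int_{|y-z|<R}\int_{|x-z|<R}|x-y|^\alpha\bigl(|\nabla_xG|^2+|\nabla_yG|^2\bigr)&\lesssim R^{2+\alpha}\,\ell(R),\label{T1}\\
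\int_{|y-z|<R}\int_{|x-z|>2R}|\nabla_xG|^2&\lesssim R^2\,\ell(R),\label{T2}
\end{align}
and, for $1\le p<\frac d{d-2}$ and $1\le q<\frac d{d-1}$,
\begin{align}
\int_{|y-z|<R}\int_{|x-z|<R}|G|^p&\lesssim R^{(2-p)d+2p}\,\ell(R)^p,\label{T3}\\
\int_{|y-z|<R}\int_{|x-z|<R}|\nabla_xG|^q+|\nabla_yG|^q&\lesssim R^{(2-q)d+q},\label{T4}\\
\int_{|y-z|<R}\int_{|x-z|>2R}|\nabla_x\nabla_yG|^2&\lesssim1.\label{T5}
\end{align}
\end{theorem}

\begin{remark}\label{R1}
For $d>2$ we have $\ell\equiv1$, and Theorem \ref{Teo} is \cite[Theorem 1(a)]{CGO}, with $2R$ instead of $8R$ in \eqref{T2} and without the hypothesis $|\partial D|=0$. For $d=2$, the bounds \eqref{T4} and \eqref{T5} hold for all radii, with constants independent of $D$. For any fixed $R_0>0$ and all $R\ge R_0$, the factors $\ell(R)$ in \eqref{T1}--\eqref{T3} are bounded in terms of $w/R_0$. This gives \cite[Theorem 1(b)]{CGO}, except for the two cases of the next remark.
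\end{remark}

\begin{remark}\label{R2}
In \cite[Theorem 1(b)]{CGO} (we refer to the arXiv version) the radius is restricted from below only in \eqref{T2}. The bounds \eqref{T1} and \eqref{T3} are stated for all $R$, without $\ell(R)$, and with constants depending on $D$ only through $w$. In that form they are false. Take $d=2$, $m=1$, $a=\mathrm{id}$, $z=0$ and $R<\frac18$.
\begin{itemize}
\item[(i)] If $D=\{|x|<1\}$, the left-hand side of \eqref{T3} is $\gtrsim R^4\log^p\frac1R$.
\item[(ii)] If $D=\{R^2<|x|<1\}$, the left-hand side of \eqref{T1} is $\gtrsim R^{2+\alpha}\log\frac1R$.
\end{itemize}
In both cases $w=2$, so the powers of $\ell(R)$ in \eqref{T1} and \eqref{T3} are optimal. The two computations are in the Appendix.
\end{remark}

The rest of the note is arranged as follows. In Section \ref{ST} we state the lemma behind \eqref{series0} and deduce Theorem \ref{Teo} from it in three steps. A fourth step, based on a second lemma, removes a logarithm from \eqref{T4} when $d=2$. The Appendix contains the proofs of both lemmas. No result of \cite{CGO} is used.

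\section{Proof of Theorem \ref{Teo}}\label{ST}

\begin{lemma}\label{L1}
Let $Q$ be a cube of side $r$. There is a finite or countable family $\{h_k\}\subset V$, orthonormal with respect to $B$, such that for every $f\in L^2$ vanishing outside $Q$
\begin{equation}\label{exp}
Tf=\sum_k\Bigl(\int f\cdot h_k\Bigr)h_k\qquad\text{almost everywhere outside }3Q,
\end{equation}
the series converging in $V$, and such that for $p$ as in \eqref{S}
\begin{equation}\label{sum}
\sum_k\|\nabla h_k\|_{L^2(Q)}\lesssim1,\qquad\sum_k\Bigl(\fint_Q|h_k|^p\Bigr)^{\frac1p}\lesssim r^{1-\frac d2}\,\ell(r)^{\frac12}.
\end{equation}
\end{lemma}

We abbreviate $Q':=10\sqrt d\,Q$. The next lemma is needed only in Step 4.

\begin{lemma}\label{L2}
Let $d=2$, let $Q$ be a square of side $r$, and let $u=T(|Q|^{-1}\mathbf 1_Q\,\xi)$ with $|\xi|=1$. Then $\int_{Q'}|\nabla u|^q\lesssim r^{2-q}$ for $1\le q<2$.
\end{lemma}

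\medskip

{\sc Proof of Theorem \ref{Teo}.}

\smallskip

{\sc Step 1}: Construction away from the diagonal. For a cube $Q$ of side $r$ we define
\[
G_Q(x,y):=\sum_kh_k(x)\otimes h_k(y),\qquad x\in\R^d,\ y\in Q.
\]
Each $h_k$ satisfies $\|\nabla h_k\|\le\lambda^{-1/2}$. We estimate the factor $h_k(x)$ by this bound or by \eqref{S}, and sum the factors $h_k(y)$ by \eqref{sum}. The series, and the series differentiated in $x$, in $y$ or in both, thus converge absolutely in $L^2_{loc}$, and
\begin{equation}\label{loc}
\begin{gathered}
\int_Q\int|\nabla_x\nabla_yG_Q|^2\,dx\,dy\lesssim1,\qquad\int_Q\int|\nabla_xG_Q|^2\,dx\,dy\lesssim r^2\ell(r),\\
\fint_Q\fint_{Q'}|G_Q|^p\,dx\,dy\lesssim\bigl(r^{2-d}\ell(r)\bigr)^p.
\end{gathered}
\end{equation}
Let $\phi$ and $f$ be bounded with bounded support, with $\phi=0$ in $3Q$ and $f=0$ outside $Q$. By \eqref{exp},
\begin{equation}\label{rep0}
\int\phi\cdot\nabla^iTf=\iint\phi(x)\cdot\nabla_x^iG_Q(x,y)f(y),\qquad i=0,1.
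\end{equation}
For $i=0$ the left-hand side does not involve $Q$. Hence any two of the functions $G_Q$ agree almost everywhere on the intersection of the corresponding open sets $(\R^d\setminus\overline{3Q})\times Q$, this intersection being again a product. These sets cover $\{x\ne y\}$. So there is a function $G$ on $\{x\ne y\}$ which equals $G_Q$ on $(\R^d\setminus\overline{3Q})\times Q$ for every $Q$. For the moment, its derivatives are taken in $\{x\neq y\}$.

For almost every $y\in Q$ we have $\sum_k|h_k(y)|<\infty$, and so $G_Q(\cdot,y)\xi\in V$. Letting $Q$ run through the dyadic cubes, we obtain the boundary condition in the definition of a Green function.

\medskip

{\sc Step 2}: The bounds. Let $0<r\le R$. We cover $\{|y-z|<R\}$ by $\lesssim(R/r)^d$ cubes $Q$ of side $r/(2\sqrt d)$. For $y\in Q$, the condition $|x-y|>r$ implies $x\notin\overline{3Q}$, and $|x-y|\le2r$ implies $x\in Q'$. Summing the first two bounds in \eqref{loc} gives
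\begin{equation}\label{off}
\int_{|y-z|<R}\int_{|x-y|>r}|\nabla_x\nabla_yG|^2\lesssim\frac{R^d}{r^d},\qquad
\int_{|y-z|<R}\int_{|x-y|>r}|\nabla_xG|^2\lesssim R^dr^{2-d}\ell(r).
\end{equation}
For $r=R$ these contain \eqref{T5} and \eqref{T2}. Now consider the set
\[
A_r:=\{(x,y):\ |y-z|<R,\ r<|x-y|\le2r\},
\]
whose measure is $\lesssim R^dr^d$. By \eqref{off}, the last bound in \eqref{loc} and H\"older's inequality,
\begin{align}
\iint_{A_r}|x-y|^\alpha|\nabla_xG|^2&\lesssim R^d\,r^{\alpha-(d-2)}\,\ell(r),\label{A1}\\
\iint_{A_r}|G|^p&\lesssim R^d\,r^{d-(d-2)p}\,\ell(r)^p,\label{A2}\\
\iint_{A_r}|\nabla_xG|^q&\lesssim R^d\,r^{d-(d-1)q}\,\ell(r)^{\frac q2}.\label{A3}
\end{align}
The assumptions on $\alpha$, $p$, $q$ say that the three powers of $r$ are positive. Since $\ell(2^{-j}R)\le(1+j)\ell(R)$, we may sum over $r=2^{-j}R$, $j\ge0$. This proves \eqref{T3} and the parts of \eqref{T1} and \eqref{T4} that concern $\nabla_xG$, the latter with an extra factor $\ell(R)^{q/2}$ if $d=2$. In particular, $G$ and $\nabla_xG$ are locally integrable on all of $\R^d\times\R^d$.

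\medskip

{\sc Step 3}: The diagonal carries no mass. We claim that for all bounded $\phi$ and $f$ with bounded support
\begin{equation}\label{rep}
\int\phi\cdot\nabla^iTf=\iint\phi(x)\cdot\nabla_x^iG(x,y)f(y),\qquad i=0,1.
\end{equation}
Tile $\R^d$ by cubes $Q$ of side $r$ and write $f=\sum_Q\mathbf 1_Qf$. By \eqref{rep0},
\[
\int\phi\cdot\nabla^iTf=\sum_Q\int_Q\int_{\R^d\setminus3Q}\phi(x)\cdot\nabla_x^iG(x,y)f(y)\,dx\,dy+\sum_Q\int_{3Q}\phi\cdot\nabla^iT(\mathbf 1_Qf).
\]
As $r\downarrow0$, the first sum tends to the right-hand side of \eqref{rep} by dominated convergence. By \eqref{energy} and the bounded overlap of the cubes $3Q$, the modulus of the second sum is
\[
\lesssim\bigl(r^2\ell(r)\bigr)^{1-\frac i2}\sum_Q\|\phi\|_{L^2(3Q)}\|f\|_{L^2(Q)}\lesssim\bigl(r^2\ell(r)\bigr)^{1-\frac i2}\|\phi\|\,\|f\|,
\]
which tends to zero. This proves \eqref{rep}.

Thus $G$ is the kernel of $T$. Comparing \eqref{rep} for $i=1$ and smooth $\phi$ with \eqref{rep} for $i=0$ and $\nabla\cdot\phi$, we see that $\nabla_xG$ is the weak $x$-gradient of $G$ on all of $\R^d\times\R^d$. Since $\int\phi\cdot Tf=B(T\phi,Tf)$ is symmetric in $\phi$ and $f$, we have $G(x,y)=G(y,x)^t$. Hence $G\in W^{1,1}_{loc}(\R^d\times\R^d)$, and the bounds for $\nabla_yG$ in \eqref{T1} and \eqref{T4} follow from those for $\nabla_xG$.

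Finally, for $\zeta\in C_0^\infty(D)$ we take $i=1$ and $\phi=a\nabla\zeta$ in \eqref{rep}. The left-hand side becomes $B(Tf,\zeta)=\int f\cdot\zeta$. As $f$ is arbitrary, \eqref{G} holds for this $\zeta$ and almost every $y$. Using a countable set of test functions that is dense in $C^1_0(D)$, we obtain \eqref{G} for almost every $y$ and all $\zeta$. The proof is now complete if $d>2$.

\medskip

{\sc Step 4}: Removal of the logarithm from \eqref{T4} if $d=2$. Let $Q$ be one of the squares of Step 2 and $\bar G(x):=\fint_QG(x,y)\,dy$. Poincar\'e's inequality in $y$ and the first bound in \eqref{loc} give
\[
\int_Q\int_{\R^2\setminus3Q}|\nabla_xG-\nabla\bar G|^2\,dx\,dy\lesssim r^2.
\]
By \eqref{rep} we have $\bar G\xi=T(|Q|^{-1}\mathbf 1_Q\,\xi)$. Therefore H\"older's inequality and Lemma \ref{L2} yield
\[
\int_Q\int_{Q'\setminus3Q}|\nabla_xG|^q\,dx\,dy\lesssim r^{4(1-\frac q2)}\,r^q+r^2\int_{Q'}|\nabla\bar G|^q\lesssim r^{4-q}.
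\]
Summing over $Q$ we obtain \eqref{A3} without the factor $\ell(r)^{q/2}$, and \eqref{T4} follows as before. \qed

\section{Appendix}

{\sc Proof of Lemma \ref{L1}.} Let $V_0$ be the closed subspace of those $v\in V$ that vanish outside $3Q$, and let $H$ be its orthogonal complement in $V$. For an integer $n\ge1$, divide $3Q$ into $(3n)^d$ cubes of side $r/n$, which we call cells. Let $H_n$ be the space of all $h\in H$ that have zero average on every cell. Its codimension in $H$ is at most $m(3n)^d$.

We claim that there is $\theta=\theta(d,\lambda)\in(0,1)$ such that
\begin{equation}\label{decay}
\int_Q|\nabla h|^2\le\theta^n\int_{3Q}|\nabla h|^2\qquad\text{for all }h\in H_n.
\end{equation}
For $0\le j\le n$ put $Q_j:=(1+\frac{2j}n)Q$. For $j<n$, the layer $S:=Q_{j+1}\setminus Q_j$ is a union of cells, up to a null set. Choose a scalar cut-off $\eta\in C_0^\infty(Q_{j+1})$ with $0\le\eta\le1$, $\eta=1$ on $Q_j$ and $|\nabla\eta|\le C(d)n/r$. Then $\eta h\in V_0$, so that $B(\eta h,h)=0$. Consequently
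\begin{align*}
\lambda\int_{Q_j}|\nabla h|^2\le B(\eta h,\eta h)&=-B\bigl(\eta h,(1-\eta)h\bigr)\\
&\le\int_S\bigl(|\nabla h|+|\nabla\eta||h|\bigr)^2\le C\int_S|\nabla h|^2,
\end{align*}
with $C=C(d)$, where the last step is Poincar\'e's inequality on each cell of $S$. Adding $C\int_{Q_j}|\nabla h|^2$ to both sides gives $\int_{Q_j}|\nabla h|^2\le\theta\int_{Q_{j+1}}|\nabla h|^2$ with $\theta=\frac C{C+\lambda}$. Iterating from $Q_0=Q$ to $Q_n=3Q$ proves \eqref{decay}.

The closed subspaces $H\supset H_1\supset H_2\supset H_4\supset\cdots$ are nested. Let $\{h_k\}$ be the union of orthonormal bases of the finite-dimensional spaces
\[
H\ominus H_1\qquad\text{and}\qquad H_n\ominus H_{2n},\quad n=1,2,4,\dots
\]
The first basis has at most $3^dm$ elements, and each of them obeys the bounds in \eqref{sum} because of $\|\nabla h_k\|\le\lambda^{-1/2}$ and \eqref{S}. The basis of $H_n\ominus H_{2n}$ has at most $m(6n)^d$ elements. They have zero average on $Q$, so \eqref{P} and \eqref{decay} give
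\[
r^{\frac d2-1}\Bigl(\fint_Q|h_k|^p\Bigr)^{\frac1p}\lesssim\|\nabla h_k\|_{L^2(Q)}\lesssim\theta^{\frac n2}.
\]
Since $\sum_nn^d\theta^{n/2}<\infty$, we obtain \eqref{sum}.

By construction, $V$ is the orthogonal sum of $V_0$, the closed span of the $h_k$, and $H_\infty:=\bigcap_jH_{2^j}$. Every $h\in H_\infty$ vanishes in $3Q$ by Lebesgue's differentiation theorem. So if $f$ vanishes outside $Q$, then $B(Tf,h)=\int f\cdot h=0$, that is, $Tf$ has no component in $H_\infty$. Its component in $V_0$ vanishes outside $3Q$, and $B(Tf,h_k)=\int f\cdot h_k$. This is \eqref{exp}. \qed

\bigskip

{\sc Proof of \eqref{S} for $d=2$.} By \eqref{P} it suffices to bound $\fint_Qv=\int\chi v$, where $\chi:=|Q|^{-1}\mathbf 1_Q$. In the strip we have $\|v\|\le w\|\nabla v\|$. Moreover $|\hat\chi|\lesssim1$ and $\|\chi\|=r^{-1}$. Plancherel's theorem and the Cauchy--Schwarz inequality therefore give
\begin{align*}
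\Bigl|\fint_Qv\Bigr|^2&\lesssim\|\nabla v\|^2\int\frac{|\hat\chi(k)|^2\,dk}{w^{-2}+|k|^2}\\
&\lesssim\|\nabla v\|^2\Bigl(\int_{|k|<\frac1r}\frac{dk}{w^{-2}+|k|^2}+r^2\|\chi\|^2\Bigr)\lesssim\ell(r)\,\|\nabla v\|^2. 
\end{align*}
\qed

\bigskip

{\sc Proof of Lemma \ref{L2}.} By scaling and H\"older's inequality we may assume $r=1$ and $q>1$. Let $q'>2$ be the conjugate exponent. We have to show that $|\int g\cdot\nabla u|\lesssim1$ for every $g$ that vanishes outside $Q'$ and has norm one in $L^{q'}$.

We first find a function $\psi$ on the whole plane such that $\nabla\psi\in L^2$ and
\begin{equation}\label{psi}
\sup|\psi|\lesssim1,\qquad B(\psi,v)=\int g\cdot\nabla v\quad\text{whenever }\nabla v\in L^2(\R^2).
\end{equation}
This is Meyers' argument \cite{Me}. The orthogonal projection $P$ of $L^2(\R^2;\R^{m\times2})$ onto the gradients is a matrix of double Riesz transforms, and hence is bounded on $L^s$ for $1<s<\infty$. By \eqref{KC}, the self-adjoint operator $N:=P(\mathrm{id}-a)P$ has norm at most $1-\lambda$ on $L^2$. By the Riesz--Thorin theorem there is $0<\varepsilon<\min\{1,q'-2\}$, depending only on $m,\lambda,q$, such that its norm on $L^{2\pm\varepsilon}$ is at most $1-\frac\lambda2$. Then $\nabla\psi:=\sum_{j\ge0}N^jPg$ satisfies $Pa\nabla\psi=Pg$, which is the equation in \eqref{psi}, and has norm $\lesssim1$ in both $L^{2-\varepsilon}$ and $L^{2+\varepsilon}$. Sobolev's inequality for the first exponent and Morrey's for the second give $\sup|\psi|\lesssim1$, after subtracting a constant.

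We cannot test the equation for $u$ with $\psi$, which does not vanish outside $D$, so we cut it off by means of $u$ itself. We may assume $u\ne0$. Put $c:=\fint_Qu$ and $E:=B(u,u)=\xi\cdot c$, so that $0<E\le|c|$, and define
\[
\tau:=\min\Bigl\{1,\frac{|u-c|}{|c|}\Bigr\}.
\]
By H\"older's inequality and \eqref{P} on $Q'$,
\begin{equation}\label{tau}
\|\nabla\tau\|+\|\tau g\|\lesssim\frac{\|\nabla u\|}{|c|}\lesssim E^{-\frac12}.
\end{equation}
Taking $v=\tau^2\psi$ in \eqref{psi} and using the symmetry of $a$, we get
\begin{align*}
B(\tau\psi,\tau\psi)&=\int g\cdot\nabla(\tau^2\psi)+\int(\psi\otimes\nabla\tau)\cdot a(\psi\otimes\nabla\tau)\\
&\lesssim\|\tau g\|\bigl(\|\nabla(\tau\psi)\|+\|\nabla\tau\|\bigr)+\|\nabla\tau\|^2.
\end{align*}
With \eqref{KC} and \eqref{tau} this gives $\|\nabla(\tau\psi)\|\lesssim E^{-1/2}$. On the other hand $0\le1-\tau\le|u|/|c|$. So $(1-\tau)\psi$ belongs to $H^1(\R^2)$ and is dominated by a multiple of $|u|$, with $u\in H^1_0(D)$. Any such function lies in $H^1_0(D)=V$, see \cite[Lemma 1.25]{HKM}. We conclude from
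\[
\int g\cdot\nabla u=B(u,\psi)=B\bigl(u,(1-\tau)\psi\bigr)+B(u,\tau\psi)=\fint_Q(1-\tau)\,\psi\cdot\xi+B(u,\tau\psi)
\]
that $|\int g\cdot\nabla u|\lesssim1+E^{1/2}E^{-1/2}\lesssim1$. \qed

\bigskip

{\sc Proof of Remark \ref{R2}.} For (i), in complex notation $G(x,y)=\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|}$. This is at least $\frac1{2\pi}\log\frac1{4R}$ when $|x|,|y|<R$.

For (ii), let $A:=\{\frac R2<|y|<R\}$ and $u:=T\mathbf 1_A$. Since $u$ is radial, it equals $b\log(|x|/R^2)$ on $\{R^2<|x|<\frac R2\}$ for some constant $b$. Green's identity with the harmonic function $\log|y|/\log R^2$ gives
\[
2\pi b=\int_A\frac{\log|y|}{\log R^2}\,dy\ge\frac{|A|}2.
\]
For $R^2<|x|<\frac R4$ we have $b^2|x|^{-2}=|\nabla u(x)|^2\le|A|\int_A|\nabla_xG(x,y)|^2\,dy$, and $|x-y|\ge\frac R4$ for $y\in A$. Integrating over these $x$, we find that the left-hand side of \eqref{T1} is $\gtrsim R^\alpha|A|\log\frac1{4R}\gtrsim R^{2+\alpha}\log\frac1R$. \qed

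\end{document}
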